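\documentclass[pre,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Conformal invariance constraints in the $O(N)$ models: a formulation without poles at every order of the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivative expansion of the functional renormalization group breaks conformal symmetry, and this breaking can be minimized in order to choose the regulator. For the $O(N)$ models the procedure has been implemented at order $\mathcal{O}(\partial^2)$, where it fails for the exponent $\omega$ near $N=5$ because of an unexplained pole. In this work we explain the pole and remove it. It comes from a level crossing between the leading irrelevant operator and the Laplacian of the energy operator, at $\omega+1/\nu=2$. The known exponents imply that this crossing is physical, so that higher orders cannot eliminate it if the expansion converges. We then show that, at any order, a combination of the dilatation and special conformal Ward identities gives all the total-derivative terms of a composite operator in closed form. The only denominators are explicit linear functions of its scaling dimension. In three dimensions none of them vanishes if $0<\nu<2$ and $1/2<\omega<1$, which covers all the finite values of $N$ that have been studied. At order $\mathcal{O}(\partial^2)$ we give the new constraint explicitly and show that it is satisfied identically at $N=\infty$, where the usual one is ambiguous.
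\end{abstract}

\maketitle

\section{Introduction}

At a continuous phase transition, fluctuations on all length scales contribute to the thermodynamics. Wilson's renormalization group describes this regime by a fixed point, which accounts for scale invariance and universality \cite{Wilson}. The symmetry of the fixed point is usually expected to be the whole conformal group \cite{Polyakov}. For the three-dimensional $O(N)$ models this has been derived, under mild assumptions, for $N=1,\dots,4$ \cite{DTW16,DTW19}, and it has been verified explicitly at $N=\infty$ \cite{LargeN}.

The functional renormalization group (FRG) \cite{Wetterich,Morris,Review} gives access to such fixed points without an expansion in the coupling. Its main approximation scheme, the derivative expansion (DE), yields precise critical exponents \cite{Balog19,DePolsi20} once the regulator has been suitably chosen. This choice is commonly made with the principle of minimal sensitivity (PMS) \cite{Canet}. The principle of maximal conformality (PMC) selects instead the regulator for which the special conformal Ward identity is least violated. It was introduced for the Ising model in Ref.~\cite{Balog20}, and extended to composite operators of that model at order $\mathcal{O}(\partial^2)$ \cite{Delamotte24} and recently at order $\mathcal{O}(\partial^4)$ \cite{Ibanez}.

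Cabrera, De Polsi and Wschebor \cite{CDW} carried out this program for the $O(N)$ models at order $\mathcal{O}(\partial^2)$. They found that both criteria give compatible values of $\nu$ and $\omega$, with one exception. For the operator associated with $\omega$, the function $\Upsilon$ that describes its total-derivative part diverges at $N\approx4.4$. As a result there is no PMC value of $\omega$ for $N=5$, and the cases $N=6$ and $7$ are also affected. These authors regarded the singularity as an artifact of the DE and left open how to overcome it. They suggested that at higher orders it could disappear, become narrower, or move to $N\leq0$.

The present article has two purposes. The first is to construct conformal constraints that are free of such singularities at any order of the DE. In Refs.~\cite{Delamotte24,CDW,Ibanez} the total-derivative terms are obtained by inverting a differential operator. We show that they can be obtained by a finite formula, Eq.~\eqref{eq:main}, in which one only divides by known numbers. The second purpose is to identify the origin of the singularity. We show that it is a degeneracy between a primary operator and a descendant. The exact theory is regular at such a degeneracy, and the residue of the pole found in the DE is a component of the new constraint. Our results are analytical, and all the numerical exponents that we use are taken from the literature.

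Several ingredients come from earlier work. The realization of the conformal algebra at an exact fixed point of the FRG is discussed in Refs.~\cite{Rosten,Sonoda}. In a conformal field theory, primaries can be singled out with the Casimir operator (see, e.g., Ref.~\cite{Henning}), and our product formula is modeled on the extremal projectors of Lie algebras \cite{AST}. The use of the conformal algebra to determine the mixing with total derivatives is well established in perturbative QCD \cite{BKM}. A combination of the conformal, dilatation and rotation identities also plays a role in Ref.~\cite{LargeN}. The difficulty here is that the truncated generators do not obey the conformal algebra. The construction works because the few commutators that survive the truncation turn out to be sufficient.

The article is structured as follows. Section~\ref{sec:frg} recalls the Ward identities and the DE. Section~\ref{sec:general} contains the construction at an arbitrary order and its counterpart in the exact theory. Section~\ref{sec:results} applies it to the $O(N)$ models, including the $O(5)$ case and the large $N$ limit. We conclude in Sec.~\ref{sec:concl}. The loop terms are computed in the Appendix.

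\section{Functional renormalization group with composite operators}\label{sec:frg}

\subsection{Modified Ward identities}

We consider an $N$-component field in $d$ dimensions and work at a fixed point, in units of the regulator scale. We denote by $\Gamma[\phi]$ the effective action, by $D_\varphi=(d-2+\eta)/2$ the dimension of the field, and we set $\rho=\phi_a\phi_a/2$. The regulator $R(q^2)=\alpha\,r(q^2)$ is smooth and decays, together with its derivatives, faster than any power. This includes the exponential and Wetterich regulators of Ref.~\cite{CDW}. Its scale derivative is $\dot R=(2-\eta)R-2q^2\partial_{q^2}R$, and the propagator is $G=(\Gamma^{(2)}+R)^{-1}$. As usual, $G$ is assumed to be bounded in any given uniform field.

A composite operator is introduced through a source $K(y)$. At linear order in the source it is described by the functional $O(y)=\delta\Gamma/\delta K(y)|_{K=0}$, which we simply call an operator.

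Let $v(x)$ be the vector field of an infinitesimal conformal transformation, with $\lambda=\partial\cdot v/d$ and $\delta_v\phi=(v\cdot\partial+D_\varphi\lambda)\phi$. For any functional $F[\phi]$ we define
\begin{equation}\label{eq:W}
\WW_vF=\int_x\delta_v\phi_a(x)\frac{\delta F}{\delta\phi_a(x)}-\frac12\Tr\big[\dot R_\lambda\,G\,F^{(2)}G\big],
\qquad
\dot R_\lambda(x,x')=\frac{\lambda(x)+\lambda(x')}{2}\,\dot R(x-x').
\end{equation}
When acting on an operator located at $y$, we center the transformation at that point, that is, we use the vector field $v(x-y)$. We write $\DD$, $\MM_{\mu\nu}$ and $\KK_\mu$ for the maps so obtained from
\begin{equation}\label{eq:fields}
v=x,\qquad v=x_\mu e_\nu-x_\nu e_\mu,\qquad v=x_\mu\,x-\tfrac12x^2e_\mu ,
\end{equation}
respectively, where the $e_\mu$ are the unit vectors. Rotations have $\lambda=0$, so $\MM_{\mu\nu}$ just rotates the tensor indices. The modified dilatation and special conformal Ward identities for a scalar primary of dimension $D_O$ \cite{Delamotte24,CDW} then read
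\begin{equation}\label{eq:ward}
(\DD-D_O)\,O=0,\qquad \KK_\mu O=0 .
\end{equation}
The exponents $\nu$ and $\omega$ correspond to $D_O=d-1/\nu$ and $D_O=d+\omega$.

\subsection{The derivative expansion and the usual conformal constraints}

At order $\mathcal{O}(\partial^s)$, with $s\geq2$ even, $\Gamma$ and $O$ contain all the $O(N)$ and $O(d)$ invariant terms with at most $s$ derivatives. For example, at order $\mathcal{O}(\partial^2)$,
\begin{equation}\label{eq:ansatz}
\Gamma=\int_x\Big\{U_0+\frac{Z_0}{2}(\partial\phi_a)^2+\frac{Y_0}{4}(\partial\rho)^2\Big\},
\qquad
O=U_1+\frac{Z_1}{2}(\partial\phi_a)^2+\frac{Y_1}{4}(\partial\rho)^2-\partial^2\Upsilon,
\end{equation}
where all the functions depend on $\rho$. As in Ref.~\cite{CDW}, we use the \textit{full} version of the DE. The \textit{ansatz} is inserted in Eq.~\eqref{eq:W}, and one keeps the terms with at most $s$ derivatives in $\DD O$ and at most $s-1$ in $\KK_\mu O$. Nothing else is dropped. The truncated $\DD$ and $\KK_\mu$ act on the functions in $O$ as linear differential operators in $\rho$, with coefficients given by convergent one-loop integrals.

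For a uniform source, total derivatives do not contribute. An eigenperturbation of the fixed point is therefore an operator $O_0$ such that
\begin{equation}\label{eq:eigen}
(\DD-D_O)\,O_0=\text{total derivative}.
\end{equation}
This is the equation that determines the critical exponents. At order $\mathcal{O}(\partial^2)$ it fixes $D_O$, $U_1$, $Z_1$ and $Y_1$, and leaves $\Upsilon$ free.

The usual procedure is to fix the total-derivative terms by solving the first identity in \eqref{eq:ward}, and to use the second one as a constraint. This requires $\DD-D_O$ to be invertible on total derivatives, which is the step that fails near $N=5$.

\section{Conformal symmetry at an arbitrary order of the derivative expansion}\label{sec:general}

\subsection{Commutators that hold for any effective action}

We first consider the untruncated maps $\DD$ and $\KK_\mu$ built from any $\Gamma$ that is invariant under translations and rotations. In particular, $\Gamma$ may be an approximate fixed point.

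Since $\WW_v$ is linear in $v$, the derivative of $\WW_{v(\cdot-y)}O(y)$ with respect to $y_\nu$ has two terms: one where $O$ is replaced by $\partial_\nu O$, and one where $v$ is replaced by $-\partial_\nu v$. Hence the commutator of the map associated with $v$ with $\partial_\nu$ is the map associated with $\partial_\nu v$. A constant vector field $e_\nu$ acts as $\partial_\nu$. Differentiating Eq.~\eqref{eq:fields}, we obtain
\begin{equation}\label{eq:comm}
[\DD,\partial_\nu]=\partial_\nu,\qquad
[\MM_{\mu\nu},\partial_\kappa]=\delta_{\mu\kappa}\partial_\nu-\delta_{\nu\kappa}\partial_\mu,\qquad
[\KK_\mu,\partial_\nu]=\delta_{\mu\nu}\DD+\MM_{\mu\nu}.
\end{equation}
The relation $[\DD,\KK_\mu]=-\KK_\mu$ is not in this list, and we will not use it in the DE.

Let us define
\begin{equation}
\QQ=\partial_\mu\KK_\mu,\qquad \mathbb{L}=-\tfrac12\MM_{\mu\nu}\MM_{\mu\nu},\qquad \CC=\DD(\DD-d)+\mathbb{L}-2\QQ .
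\end{equation}
On a symmetric traceless tensor of rank $l$, $\mathbb{L}$ equals $l(l+d-2)$. Equations~\eqref{eq:comm} give
\begin{equation}
\begin{gathered}
[\DD(\DD-d),\partial_\nu]=\partial_\nu(2\DD+1-d),\qquad
[\mathbb{L},\partial_\nu]=2\partial_\mu\MM_{\mu\nu}+(d-1)\partial_\nu,\\
[\QQ,\partial_\nu]=\partial_\nu\DD+\partial_\mu\MM_{\mu\nu},
\end{gathered}
\end{equation}
and therefore
\begin{equation}\label{eq:CP}
[\CC,\partial_\nu]=0 .
\end{equation}
Thus the would-be Casimir operator commutes with derivatives even when conformal symmetry is broken.

\subsection{The action of the Ward identities on total derivatives}

Let $\FF_j$ be the space of scalar operators of the form $\partial_{\mu_1}\cdots\partial_{\mu_j}T_{\mu_1\dots\mu_j}$. These spaces decrease with $j$, and $\FF_1$ is the space of total derivatives. Separating the traces of $T$, any element of $\FF_j$ is a sum of terms
\begin{equation}\label{eq:X}
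X=(\partial^2)^{(j-l)/2}\,\partial_{\mu_1}\cdots\partial_{\mu_l}T_{\mu_1\dots\mu_l}\equiv p(\partial)\,T,
\end{equation}
where $T$ is now symmetric and traceless, $0\leq l\leq j$, and $j-l$ is even.

Each of $\DD$ and $\QQ$ acts on $X$ through loop terms. We now show that, up to terms in $\FF_{j+1}$, these cancel in the combination
\begin{equation}
\BB_j=\DD-\frac{1}{j}\,\QQ .
\end{equation}
Indeed, Eq.~\eqref{eq:CP} gives $\CC X=p(\partial)\,\CC T$, and Eq.~\eqref{eq:comm} gives $p(\partial)\DD=(\DD-j)p(\partial)$. Since $X$ is a scalar,
\begin{equation}
\DD(\DD-d)X-2\QQ X=(\DD-j)(\DD-j-d)X+l(l+d-2)X-2p(\partial)\,\QQ T .
\end{equation}
The terms in $\DD^2$ cancel. Dividing by $2j$, we find
\begin{equation}\label{eq:key}
\BB_jX=D_{jl}\,X-\frac1j\,p(\partial)\,\partial_\mu\KK_\mu T,
\qquad
D_{jl}=\frac{d+j}{2}+\frac{l(l+d-2)}{2j}.
\end{equation}
The last term in $\BB_jX$ belongs to $\FF_{j+1}$. The numbers $D_{jl}$ do not depend on the fixed point, on the regulator or on $N$.

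Equation~\eqref{eq:key} is linear in $\DD$ and $\KK_\mu$, and $\partial_\mu$ raises the number of derivatives by exactly one. We may therefore discard on both sides the terms with more than $s$ derivatives, and the equation remains true for the truncated maps, with $\KK_\mu T$ truncated at $s-j-1$ derivatives. From now on, except in Sec.~\ref{sec:exact}, all maps are the truncated ones and the tensors that define $\FF_j$ have at most $s-j$ derivatives. In particular $\FF_{s+1}=\{0\}$. Notice that $\DD$ preserves every $\FF_j$ by Eq.~\eqref{eq:comm}, and then so does $\QQ$ by Eq.~\eqref{eq:key}.

Only finitely many pairs $(j,l)$ are needed. A traceless tensor of rank $l$ contains at least $l$ derivatives, so $j+l\leq s$. Moreover, an $O(N)$ invariant vector with a single derivative has the form $F(\rho)\partial_\mu\rho$ and is a gradient, so the terms with $(j,l)=(s-1,1)$ already belong to $\FF_s$. We are left with
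\begin{equation}
I_s=\big\{(j,l):\ j\geq1,\ 0\leq l\leq j,\ j-l\ \text{even},\ j+l\leq s\big\}\setminus\{(s-1,1)\}.
\end{equation}
For instance, $I_2=\{(2,0)\}$ and $I_4=\{(1,1),(2,0),(2,2),(4,0)\}$.

\subsection{Closed form of the composite operator}\label{sec:main}

We can now state our main result. \textit{Let $O_0$ be an eigenperturbation at order $\mathcal{O}(\partial^s)$, and suppose that $D_O\neq D_{jl}$ for all $(j,l)\in I_s$. Define}
\begin{equation}\label{eq:main}
O_\star=\EE\,O_0,\qquad \EE=\EE_s\cdots\EE_2\,\EE_1,\qquad
\EE_j=\prod_{l:\,(j,l)\in I_s}\frac{\BB_j-D_{jl}}{D_O-D_{jl}},
\end{equation}
\textit{an empty product being the identity. Then:}
\begin{enumerate}
\item[(i)] \textit{$O_\star$ differs from $O_0$ by a total derivative, and it does not change if a total derivative is added to $O_0$.}
\item[(ii)] \textit{There are polynomials $\mathbb{A}_1$ and $\mathbb{A}_2$ in $\DD$ and $\QQ$, with no denominators other than those in \eqref{eq:main}, such that for every $O$ that differs from $O_0$ by a total derivative,}
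\begin{equation}\label{eq:compare}
O_\star=O+\mathbb{A}_1(\DD-D_O)O+\mathbb{A}_2\,\partial_\mu\KK_\mu O .
\end{equation}
\textit{In particular, if some choice of the total-derivative terms satisfies both Ward identities, that choice is $O_\star$.}
\item[(iii)] \textit{One has}
\begin{equation}\label{eq:resid}
(\DD-D_O)O_\star=[\DD,\EE]\,O_0,\qquad \partial_\mu\KK_\mu O_\star=[\QQ,\EE]\,O_0 .
\end{equation}
\end{enumerate}

To prove this, observe that $\EE_j$ is a polynomial in $\BB_j$ that vanishes at every $D_{jl}$ with $(j,l)\in I_s$. Since $\BB_j$ preserves $\FF_{j+1}$, Eq.~\eqref{eq:key} shows that $\EE_j$ maps $\FF_j$ into $\FF_{j+1}$. Applying this for $j=1,\dots,s$ in turn gives
\begin{equation}\label{eq:kill}
\EE\,\FF_1=\{0\},
\end{equation}
which is the second half of (i). Next, each factor in \eqref{eq:main} can be written as
\begin{equation}\label{eq:factor}
1+\frac{(\DD-D_O)-\QQ/j}{D_O-D_{jl}} .
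\end{equation}
Both $(\DD-D_O)O_0$ and $\QQ O_0$ lie in $\FF_1$, which is preserved by $\DD$ and $\QQ$. Each factor thus maps $O_0+\FF_1$ into itself, which is the first half of (i). When the product of the factors \eqref{eq:factor} is expanded, every term other than $1$ ends on the right with $\DD-D_O$ or with $\QQ$. Together with $\EE O=O_\star$, this gives (ii). Finally, Eq.~\eqref{eq:kill} implies $\EE(\DD-D_O)O_0=\EE\,\QQ O_0=0$, which gives (iii).

We propose to use the two residuals
\begin{equation}\label{eq:newconstraints}
(\DD-D_O)O_\star\qquad\text{and}\qquad\KK_\mu O_\star
\end{equation}
as the conformal constraints of the PMC. They are obtained from the fixed point and the eigenperturbation by finitely many differentiations and one-loop integrations. As long as $D_O$ avoids the numbers $D_{jl}$, they are therefore as regular in $N$ and $\alpha$ as these data and their $\rho$ derivatives.

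By (i), the exponents at a given $\alpha$ are unchanged: the dilatation identity is relaxed only for the total-derivative terms. By (ii), the residuals of $O_\star$ are linear differential expressions, with regular coefficients, in those of any other choice, including the usual one. If any choice makes the violation and its derivatives small, the same is true for $O_\star$, up to a constant that depends on the order. By (iii), every term of the residuals in \eqref{eq:resid} contains the commutator
\begin{equation}\label{eq:anomaly}
[\DD,\QQ]=\partial_\mu\big([\DD,\KK_\mu]+\KK_\mu\big),
\end{equation}
so they measure the failure of the truncated generators to obey the conformal algebra.

\subsection{The exact theory}\label{sec:exact}

In this subsection there is no truncation. We assume that the fixed point is conformally invariant at $K=0$, and we work with operators whose vertices are smooth and polynomially bounded in the momenta. We show that \textit{if $D_O$ differs from all the $D_{jl}$, a solution of Eq.~\eqref{eq:eigen} can be completed by total derivatives, in a unique way, into a solution of both Ward identities.} The statement holds to all orders in the momentum of the source, that is, up to $n$-fold total derivatives with $n$ arbitrarily large. It requires neither unitarity nor the absence of degeneracies.

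We first recall why the $\WW_v$ now obey the whole conformal algebra \cite{Rosten}. Let $\mathcal Z[J]$ be the regulated partition function, $\hat\varphi=\delta/\delta J$ and $\Delta S=\frac12\hat\varphi R\hat\varphi$. The operators
\begin{equation}
\mathcal X_v=e^{-\Delta S}\Big(\int_xJ\,\delta_v\hat\varphi\Big)e^{\Delta S}=\int_xJ\,\delta_v\hat\varphi+\tfrac12\hat\varphi\dot R_\lambda\hat\varphi
\end{equation}
are conjugate to the ordinary generators. Invariance of the fixed point means that $\mathcal Z^{-1}\mathcal X_v\mathcal Z$ does not depend on $J$. Using the $J$ derivative of this condition and the chain rule $\delta/\delta J=G\,\delta/\delta\phi$, one finds $\mathcal X_v(F\mathcal Z)-F\mathcal X_v\mathcal Z=-\mathcal Z\,\WW_vF$. The $\WW_v$ therefore obey the algebra up to constants, which vanish because $\WW_v1=0$. In particular $[\DD,\QQ]=0$, the $\KK_\mu$ commute with each other, and they commute with the Casimir operator $\CC$.

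Let $O^{(n)}=\EE_n\cdots\EE_1O_0$, where $\EE_j$ now includes all $l=j,j-2,\dots$ Since $\DD$ and $\QQ$ commute with every $\EE_j$, both $(\DD-D_O)O^{(n)}$ and $\QQ O^{(n)}$ lie in $\FF_{n+1}$. By Eq.~\eqref{eq:factor}, so does $O^{(n+1)}-O^{(n)}$. The sequence thus defines, to all orders, an operator $O$ with $\DD O=D_OO$ and $\QQ O=0$. It follows that $\CC O=D_O(D_O-d)O$.

It remains to see that $\KK_\mu O=0$. Let $V$ be the part of spin $l$ of the symmetric tensor $\KK_{\mu_1}\cdots\KK_{\mu_j}O$. It has dimension $D_O-j$ and the same Casimir eigenvalue as $O$. Hence
\begin{equation}
2\QQ V=\big[(D_O-j)(D_O-j-d)+l(l+d-2)-D_O(D_O-d)\big]V=2j\,(D_{jl}-D_O)V .
\end{equation}
This expresses the tensor with $j$ factors of $\KK$ as a derivative of the tensor with $j+1$ factors. By iteration, $\KK_\mu O$ is an $n$-fold derivative for every $n$, and so it vanishes to all orders. Uniqueness follows because $\EE_n\cdots\EE_1$ leaves the difference of two solutions unchanged and maps it into $\FF_{n+1}$.

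\section{Results for the $O(N)$ models}\label{sec:results}

\subsection{Absence of poles in three dimensions}

For $d=3$, Eq.~\eqref{eq:key} gives
\begin{equation}
D_{11}=3,\quad D_{20}=\tfrac52,\quad D_{22}=4,\quad D_{31}=\tfrac{10}{3},\quad D_{33}=5,\quad D_{40}=\tfrac72,\quad D_{42}=\tfrac{17}{4},\quad D_{44}=6,
\end{equation}
and $D_{jl}>4$ for all $j\geq5$. None of these numbers lies below $5/2$ or strictly between $7/2$ and $4$. Consequently, \textit{at every order of the DE and for every smooth regulator, the constraints \eqref{eq:newconstraints} for $\nu$ and $\omega$ have no poles provided that}
\begin{equation}\label{eq:window}
0<\nu<2,\qquad \tfrac12<\omega<1,
\end{equation}
\textit{respectively.} At order $\mathcal{O}(\partial^2)$ only $D_{20}$ appears, and any $\omega>0$ is allowed.

The values obtained in Ref.~\cite{CDW} for $-2\leq N\leq100$ satisfy $0.5\leq\nu<1$ and $0.71<\omega<0.98$, and the results at order $\mathcal{O}(\partial^4)$ \cite{DePolsi20} also lie inside \eqref{eq:window}. This includes the non-unitary models $N=0$ and $N=-2$. The derivation applies to them, and to non-integer $N$, because it uses no positivity and $N$ enters only polynomially, through closed index loops. The boundary $\omega=1$ is reached at $N=\infty$, where the factor $(j,l)=(2,2)$ becomes singular if $s\geq4$.

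\subsection{The constraint at order $\mathcal{O}(\partial^2)$}

We now make the construction explicit for the \textit{ansatz} \eqref{eq:ansatz}. Primes denote derivatives with respect to $\rho$. There is one longitudinal channel ($n_L=1$) and there are $n_T=N-1$ transverse ones. For $i=0,1$ we define
\begin{equation}
\begin{aligned}
z_{iL}&=Z_i+\rho Y_i,&\quad w_{iL}&=U_i'+2\rho U_i'',&\quad b_{iL}&=z_{iL}',\\
z_{iT}&=Z_i,& w_{iT}&=U_i',& b_{iT}&=Y_i/2 .
\end{aligned}
\end{equation}
In each channel we set $\tau_i=z_iq^2+w_i$, $G=1/(\tau_0+R)$, $S=\dot RG^2$ and $A=\int_qS$, with $\int_q=\int d^dq/(2\pi)^d$.

The part of $\DD\,u(\rho)$ without derivatives is
\begin{equation}\label{eq:Dhat}
\hat Du=2D_\varphi\rho\,u'-\tfrac12A_L(u'+2\rho u'')-\tfrac12(N-1)A_T\,u' .
\end{equation}
We define $\HH$ by $\HH u'=(\hat Du)'$. Equations~\eqref{eq:comm} then give, at this order,
\begin{equation}\label{eq:desc}
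\DD\,\partial^2\Upsilon=\partial^2(\hat D+2)\Upsilon,\qquad
\KK_\mu\partial^2\Upsilon=\partial_\mu(2\hat D+2-d)\Upsilon .
\end{equation}
Once Eq.~\eqref{eq:eigen} holds, each residual is described by a single function,
\begin{equation}
(\DD-D_O)O=-\partial_\mu(C_D\,\partial_\mu\rho),\qquad \KK_\mu O=-2C_K\,\partial_\mu\rho .
\end{equation}
These functions are\footnote{Up to a factor $4$, $C_K$ is the difference $C_L-C_R$ of Ref.~\cite{CDW}. The coefficient of $\Upsilon'$ in the part of $2C_K$ without loops is $4D_\varphi+2-d=d-2+2\eta$, whereas the arXiv version of Ref.~\cite{CDW} prints $d-2$. We keep the value that follows from Eq.~\eqref{eq:desc}.}
\begin{equation}\label{eq:CDCK}
C_D=(\HH+2-D_O)\Upsilon'+J_1,\qquad
C_K=\Big(\HH-\frac{d-2}{2}\Big)\Upsilon'+\frac{J_1-J_2}{2}.
\end{equation}
The terms independent of $\Upsilon$ are derived in the Appendix. With $\nabla$ the gradient with respect to $q$, they read
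\begin{align}
J_1&=\sum_{c=L,T}n_c\int_qS\Big[\frac{1}{2d}\nabla\cdot\big(\tau_1\tau_0'\nabla G\big)+G\Big(\frac{q^2}{d}z_1z_0'+b_0\tau_1\Big)\Big],\label{eq:J1}\\
J_2&=D_\varphi\,z_{1L}-\frac12\sum_{c=L,T}n_c\int_qS\Big[b_1-2b_0\tau_1G+(w_1z_0'-w_0'z_1)\Big(G+\frac{q\cdot\nabla G}{d}\Big)\Big].\label{eq:J2}
\end{align}

Equation~\eqref{eq:main} has a single factor at this order, and it amounts to imposing $C_D=C_K$. The differential operator $\HH$ drops out of this condition, as anticipated by Eq.~\eqref{eq:key}. We obtain
\begin{equation}\label{eq:Ups}
\Upsilon_\star'=\frac{J_1+J_2}{2D_O-d-2},
\qquad
C_\star\equiv C_D=C_K=J_1+\frac{(\HH+2-D_O)(J_1+J_2)}{2D_O-d-2}.
\end{equation}
For the exponent $\omega$ in $d=3$, the denominator is $1+2\omega$. The other ingredients are built from the fixed point and from $U_1$, $Z_1$ and $Y_1$, which Ref.~\cite{CDW} found to be regular between $N=4$ and $N=5$. Hence $C_\star$ is regular there too.

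Let us compare it with the usual constraint $C_{\rm dil}$, which is the value of $C_K$ on the solution $\Upsilon_{\rm dil}$ of $C_D=0$. Setting $\kappa=(d+2)/2-D_O$, Eqs.~\eqref{eq:CDCK} give $C_D-C_K=\kappa(\Upsilon'-\Upsilon_\star')$ for any $\Upsilon$. Therefore
\begin{equation}\label{eq:oldnew}
\Upsilon_\star'=\Upsilon_{\rm dil}'+\frac{C_{\rm dil}}{\kappa},
\qquad
C_\star=\frac{1}{\kappa}\,(\HH+2-D_O)\,C_{\rm dil}.
\end{equation}
Wherever the usual constraint is uniquely defined, the two functions carry the same information, and one vanishes identically if and only if the other does. The first relation also shows that the poles of $\Upsilon'_{\rm dil}$ and $C_{\rm dil}/\kappa$ cancel exactly.

There is a further gain at large fields. There $C_{\rm dil}$ behaves as $\rho^{(D_O-d-\eta)/(d-2+\eta)}$, a growth that is compensated in Ref.~\cite{CDW} by a normalizing factor. This power is annihilated by $2D_\varphi\rho\partial_\rho+2D_\varphi+2-D_O$, the part of $\HH+2-D_O$ without loops. It is thus absent from $C_\star$.

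\subsection{The $O(5)$ model: a level crossing}

The operator whose zero eigenvalue was observed in Ref.~\cite{CDW}, called $\DD_\Upsilon$ there, is $\HH+2-D_O$. It has a zero mode precisely when
\begin{equation}\label{eq:res}
D_O=\hat\Delta+2,
\end{equation}
where $\hat\Delta$ is the eigenvalue of a non-constant eigenfunction $u$ of $\hat D$. Now $\hat D$ is the stability operator for perturbations of the potential, shifted by $d$, so its eigenvalues approximate the dimensions of the scalar operators. Equation~\eqref{eq:res} says that $O$ is degenerate with the descendant $\partial^2u$.

The numbers of Ref.~\cite{CDW} identify this descendant. At $N\approx4.4$ they give $\hat\Delta=1+\omega\approx1.72$. The dimension $3-1/\nu$ of the energy operator, from the raw data of that reference, is $1.65$ for $N=4$ and $1.71$ for $N=5$, while the next singlet has a dimension close to $3.7$. The zero mode is therefore the Laplacian of the energy operator, and Eq.~\eqref{eq:res} is the truncated form of the condition
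\begin{equation}
\delta(N)\equiv\omega+\frac1\nu-2=0 .
\end{equation}

This condition is met in the $O(N)$ models themselves. Table~\ref{tab} shows that $\delta$ changes sign between $N=5$ and $N=10$. The negative sign is confirmed by the $1/N$ expansions $\nu\simeq1-32/(3\pi^2N)$ and $\omega\simeq1-64/(3\pi^2N)$ \cite{CDW,Henriksson}, which give $\delta=-32/(3\pi^2N)+\mathcal{O}(1/N^2)$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
$N$&1&2&3&4&5&10&20&100\\
\midrule
$\delta$&$0.420(14)$&$0.280(8)$&$0.175(11)$&$0.098(12)$&$0.043(18)$&$-0.054(7)$&$-0.050(2)$&$-0.0117(8)$\\
\bottomrule
\end{tabular}
\caption{The combination $\delta=\omega+1/\nu-2$ in $d=3$, formed from the $\mathcal{O}(\partial^4)$ exponents of Refs.~\cite{Balog19,DePolsi20} as quoted in Ref.~\cite{CDW}. The uncertainty is dominated by that of $\omega$.}
\label{tab}
\end{table}

The same mechanism operates at any order $\mathcal{O}(\partial^s)$. Let $E$ be the eigenvector corresponding to the energy operator of $\DD$ truncated at $s-2$ derivatives, and let $\hat\Delta$ be its eigenvalue. By Eq.~\eqref{eq:comm},
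\begin{equation}
(\DD-D_O)\,\partial^2E=-\hat\delta\,\partial^2E,\qquad \hat\delta=d+\omega-\hat\Delta-2 .
\end{equation}
Suppose that $\hat\delta$ is continuous in $N$, and that the approximation is good enough to reproduce the signs of $\delta(4)$ and $\delta(10)$. Then $\hat\delta$ vanishes at some $4<N<10$, where the usual procedure has a zero mode. If the DE converges, the zero mode can thus neither disappear nor move to $N\leq0$. This excludes two of the three scenarios of Ref.~\cite{CDW}.

The divergence that accompanies the zero mode is, on the other hand, an effect of the truncation. At the crossing $D_O\approx3.8$ differs from all the $D_{jl}$. By Sec.~\ref{sec:exact}, the exact Ward identities can be solved there, and the two degenerate operators do not mix logarithmically.

At order $\mathcal{O}(\partial^2)$ the residue of the pole can be written down. Take $N>0$, with $A_L$ and $A_T$ positive and bounded, and define
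\begin{equation}
\langle\chi,\psi\rangle=\int_0^\infty d\rho\,P\,\chi\psi,\qquad
\frac{P'}{P}=\frac{A_L+(N-1)A_T-4D_\varphi\rho}{2\rho A_L}.
\end{equation}
Equation~\eqref{eq:Dhat} becomes $\hat Du=-\rho A_L(Pu')'/P$. The weight $P$ behaves as $\rho^{N/2}$ at the origin and decays at least exponentially at infinity. For regular functions of power-law growth there are no boundary terms, and $\langle\chi,\HH\psi\rangle=\int d\rho\,\rho A_L(P\chi)'(P\psi)'/P$ is symmetric. Projecting the second relation in \eqref{eq:oldnew} on $\psi=E'$, for the operator associated with $\omega$, we find
\begin{equation}\label{eq:pole}
\langle\psi,C_{\rm dil}\rangle=\frac{\omega+d/2-1}{\hat\delta}\;\langle\psi,C_\star\rangle .
\end{equation}
The usual constraint thus amplifies one component of the breaking of the conformal algebra by a factor proportional to $1/\hat\delta$. This accounts for the observations of Ref.~\cite{CDW}: the position of the pole depends on the regulator but not on $\rho$, and the exponents are unaffected. It also gives a precise form to the remaining scenario. The range of $N$ spoiled by the pole is proportional to $\langle\psi,C_\star\rangle$, and it shrinks only to the extent that the algebra is restored.

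\subsection{The large $N$ limit}

We finally consider $N=\infty$ with $2<d<4$, which also provides a test of Eqs.~\eqref{eq:J1} and \eqref{eq:J2}. We use the known solution, as given in Ref.~\cite{LargeN}. After rescaling $\rho$ by $N$, only the transverse channel contributes, with unit weight, and $\eta=0$. The fixed point is $\Gamma=\int\frac12(\partial\phi_a)^2+\hat\Gamma[\rho]$, and the second derivative of $\hat\Gamma$ in a uniform field is $2/B(p)$, where
\begin{equation}
B(p)=\int_qG(q)G(q+p)=B_0+B_2\,p^2+\dots,\qquad G=\frac{1}{q^2+R+m},\qquad m=U_0' .
\end{equation}
Hence $m'=2/B_0$ and $Y_0=-\beta m'$, with $\beta=B_2m'$. The fixed-point equation for $m$ is $(d-2)\rho-A_T/2=2m/m'$, so that $\hat D=2m\partial_m$.

Let $\sigma(x)=\delta\hat\Gamma/\delta\rho(x)$. Differentiating the fixed-point equation with respect to $\rho(x)$ gives $\DD\sigma=2\sigma$. On functionals of $\rho$, the loop term in \eqref{eq:W} reduces to a first-order functional derivative that does not lower the number of gradients. The truncations of $\sigma^n$ are therefore eigenperturbations of the DE, with the familiar dimensions $D_O=2n$ \cite{Henriksson}. From $\sigma=m-\frac12Y_0\partial^2\rho-\frac14Y_0'(\partial\rho)^2+\dots$ we read off
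\begin{equation}\label{eq:sigman}
U_1=m^n,\quad Z_1=0,\quad Y_1=nm^{n-1}Y_0'+2n(n-1)m^{n-2}m'Y_0,\quad \Upsilon'=-\tfrac12\beta\,U_1' .
\end{equation}

For $n\geq2$, which includes $\omega$, the condition \eqref{eq:res} holds exactly, with $u=m^{n-1}$. Adding a multiple of $m^{n-1}$ to $\Upsilon$ leaves $C_D$ unchanged but changes $C_K$. The usual constraint is thus ambiguous in this limit.

Let us now apply Eq.~\eqref{eq:Ups}, using only $U_1$, $Z_1$ and $Y_1$. The identity $S=(2+q\cdot\nabla+2m\partial_m)G$ and an integration by parts give
\begin{equation}
\int_qSG=\tfrac12(4-d+2m\partial_m)B_0,\qquad \int_qS\,\nabla^2G=d\,(6-d+2m\partial_m)B_2 .
\end{equation}
Equations~\eqref{eq:J1} and \eqref{eq:J2} become
\begin{equation}
\begin{aligned}
J_1&=U_1'\Big[\frac{m'}{2d}\int_qS\,\nabla^2G+\frac{Y_0}{2}\int_qSG\Big]=U_1'\,(1+m\partial_m)\beta,\\
J_2&=\frac{mY_1}{m'}+\frac{Y_0U_1'}{2}\int_qSG=-U_1'\,\Big(2n-\frac d2+m\partial_m\Big)\beta .
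\end{aligned}
\end{equation}
Their sum is $-\frac12(4n-d-2)\beta U_1'$. The denominator in \eqref{eq:Ups} cancels and $\Upsilon_\star'=-\frac12\beta U_1'$, which is the exact value \eqref{eq:sigman}. Moreover, $\HH(m'F)=m'(2+2m\partial_m)F$ for any function $F(m)$, so that $(\HH+2-2n)\Upsilon_\star'=-U_1'(1+m\partial_m)\beta=-J_1$. We conclude that
\begin{equation}
C_\star(\rho)=0
\end{equation}
for every $n$, every value of the field and every regulator.

\section{Conclusions}\label{sec:concl}

We have shown that the total-derivative terms of a scalar composite operator can be obtained in closed form at any order of the full DE. The conformal constraints that result are linear differential expressions in the usual ones, but they remain finite when a primary crosses a descendant. In three dimensions they have no poles for $\nu$ and $\omega$ in the range \eqref{eq:window}. This removes the singularity that prevented the use of the PMC for $\omega$ near $N=5$, both at order $\mathcal{O}(\partial^2)$ and at all higher orders. It also dispenses with the differential equations for the additional functions, of which there are already five at order $\mathcal{O}(\partial^4)$ in the Ising case \cite{Ibanez}.

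The singularity itself is due to the crossing $\omega+1/\nu=2$, which the published exponents place between $N=5$ and $N=10$. The crossing belongs to the exact spectrum, while the residue of the pole is produced by the truncation.

Two limitations should be stated. We have not located the minimum of the new constraint as a function of $\alpha$ at finite $N$. We therefore give no new numerical exponents, and we do not claim to have proved that the PMC and the PMS are equivalent. That comparison requires evaluating Eq.~\eqref{eq:Ups} on existing numerical solutions. In addition, our derivation relies on the commutators \eqref{eq:comm}, and we have not extended it to the strict version of the DE, which discards further terms in the products of vertices.

\appendix

\section{Loop terms at order $\mathcal{O}(\partial^2)$}

In this Appendix we derive Eqs.~\eqref{eq:J1} and \eqref{eq:J2}. The dependence on $\Upsilon$ is given by Eq.~\eqref{eq:desc}, so we set $\Upsilon=0$. It suffices to consider a field with a fixed direction in internal space and $\rho(x)=\rho+h(x)$, at first order in $h=e^{ip\cdot x}$. Then $J_1$ is the coefficient of $p^2h$ in $\DD O$, and $J_2-J_1$ is the coefficient of $\partial_\mu h$ in $\KK_\mu O$.

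In such a field the channels do not mix. In each of them, the second derivative of $\int_xK\,O$ is
\begin{equation}\label{eq:hess}
-\partial_\mu\,Kz_1\,\partial_\mu+Kw_1-b_1\big[\partial_\mu(K\partial_\mu h)\big]+\mathcal{O}(h^2),
\end{equation}
with $z_1$ and $w_1$ evaluated at $\rho(x)$. The same expression with $K=1$ and the index $0$ gives $\Gamma^{(2)}$. Its part linear in $h$, which we call $\delta\Gamma^{(2)}$, has the matrix element $\tau_0'(q)+p^2(b_0-z_0'/4)$ between the momenta $q-p/2$ and $q+p/2$.

Let $M=G\dot R_\lambda G$. By Eq.~\eqref{eq:hess}, each channel contributes $-\ell(y)$ to $\WW_vO(y)$, where
\begin{equation}\label{eq:ell}
\ell(y)=\tfrac12\big[(z_1\,\partial_x\cdot\partial_{x'}+w_1)M(x,x')\big]_{x=x'=y}+\tfrac12b_1\,\partial_\nu h\,\partial_\nu\big[M(y,y)\big].
\end{equation}
For $\lambda=1$ or $\lambda=x_\mu$, the value of $M$ at $h=0$ is $M_0=\frac12(\lambda S+S\lambda)$, because the commutators of $x_\mu$ with the two propagators cancel. Its first-order part is $-G\,\delta\Gamma^{(2)}M_0-M_0\,\delta\Gamma^{(2)}G$. We abbreviate $o=\tau_1$ and $t=\tau_0'$, and evaluate $\ell$ at $y=0$.

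\subsection{Dilatations}

For $\lambda=1$ the last term of \eqref{eq:ell} is of second order in $h$. The dependence on $p$ comes only from the first-order part of $M$, which contributes to $-\ell$ the amount
\begin{equation}
\frac12\int_q\Big(o-\frac{z_1p^2}{4}\Big)\Big(t+b_0p^2-\frac{z_0'p^2}{4}\Big)\big(G_+S_-+G_-S_+\big).
\end{equation}
Here the subscripts refer to the arguments $q\pm p/2$. After the angular average, the coefficient of $p^2$ is
\begin{equation}
\int_q\Big[\frac{ot}{8d}\big(S\nabla^2G+G\nabla^2S-2\nabla G\cdot\nabla S\big)+GS\Big(b_0o-\frac{z_1t+z_0'o}{4}\Big)\Big].
\end{equation}
Integrating by parts, the first term becomes $\frac{1}{8d}\int_qS\,[4\nabla\cdot(ot\nabla G)+G\nabla^2(ot)]$. Since $\nabla^2(ot)=2d\,(z_1t+z_0'o)+8q^2z_1z_0'$, the sum over channels is Eq.~\eqref{eq:J1}.

\subsection{Special conformal transformations}

At the origin $\delta_v\phi=0$ and $\partial_\nu\delta_v\phi=D_\varphi\delta_{\mu\nu}\phi$. The first term of \eqref{eq:W} therefore gives $D_\varphi z_{1L}\,\partial_\mu h$.

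Since $M_0(y,y)=y_\mu\int_qS$, the last term of \eqref{eq:ell} gives $\frac12b_1\partial_\mu h\int_qS$. The variation of $z_1$ and $w_1$ multiplies a quantity proportional to $y_\mu$ and does not contribute. In the remaining term we write $x_\mu=-i\,\partial e^{iu\cdot x}/\partial u_\mu$ at $u=0$. The two orderings in the first-order part of $M$ are exchanged by $q\to-q$. Up to terms in $p^2$ or $u^2$, their sum is
\begin{equation}
-\int_q\Big[o(q)-\frac{z_1}{2}\,p\cdot u\Big]\,G\Big(q+\frac{p+u}{2}\Big)\,t\Big(q+\frac u2\Big)\,S\Big(q-\frac p2\Big).
\end{equation}
We extract the term proportional to $p\cdot u$, which the derivative with respect to $u_\mu$ turns into $-\partial_\mu h$. Altogether,
\begin{equation}
\ell=\partial_\mu h\int_q\Big[\frac{o}{4d}\Big(S\,\nabla\cdot(t\nabla G)-\nabla(tG)\cdot\nabla S\Big)-\frac{z_1t}{2}\,GS+\frac{b_1}{2}\,S\Big].
\end{equation}
We integrate the term in $\nabla S$ by parts and use
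\begin{equation}
o\,\nabla\cdot(t\nabla G)+\nabla\cdot\big(o\nabla(tG)\big)=2\nabla\cdot(ot\nabla G)+2(oz_0'-tz_1)\,q\cdot\nabla G+\big(4q^2z_1z_0'+2d\,z_0'o\big)G,
\end{equation}
together with $oz_0'-tz_1=w_1z_0'-w_0'z_1$. This gives
\begin{equation}
\ell=\partial_\mu h\int_qS\Big[\frac{1}{2d}\nabla\cdot(ot\nabla G)+\frac{q^2}{d}z_1z_0'G+\frac{b_1}{2}+\frac{w_1z_0'-w_0'z_1}{2}\Big(G+\frac{q\cdot\nabla G}{d}\Big)\Big].
\end{equation}
Equation~\eqref{eq:J2} follows from $(J_2-J_1)\,\partial_\mu h=D_\varphi z_{1L}\,\partial_\mu h-\sum_cn_c\,\ell$.

\end{document}
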